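# The square-root law for analog error-correcting codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** An analog error-correcting code locates large errors in a real vector whose entries all carry small noise. Let $\Gamma_m(n,r)$ be the best possible ratio of outlier threshold to noise level for length $n$, redundancy $r$, dimension $k=n-r$ and error budget $m$. We prove that $\Gamma_m(n,r)\ge 2+\sqrt{mnk}/(2r)$ for all parameters. This bound is attained up to a factor depending only on $\epsilon$ whenever $m\le(1-\epsilon)r(r/n)^\epsilon$. At every fixed rate, explicit and efficiently decodable codes attain it up to a constant, for up to linearly many errors. We also determine $\Gamma_2(n,r)$ up to absolute constants for all $n$ and $r$, and the order of $\Gamma_m(n,r)$ for every fixed $m$ and all $r\ge\log n$.

## 1. Introduction

### 1.1 The problem

In Roth's model of analog vector–matrix multiplication [1], a codeword $c$ of a linear code $\mathcal C\subseteq\mathbb R^n$ is read as $y=c+\xi+e$. Here $\|\xi\|_\infty\le\delta$, and $e$ is a sparse vector of outliers. A *$(\tau,\sigma)$-decoder with threshold $\Delta$* returns a set of positions or an error flag, subject to two rules.

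- If $e$ has at most $\tau$ nonzero entries, it returns a subset of the support of $e$.
- If $e$ has at most $\tau+\sigma$ nonzero entries, any set it returns contains all $j$ with $|e_j|>\Delta$.

Write $c_1^*\ge\dots\ge c_n^*$ for the sorted magnitudes of the entries of $c$, and put
$$h_m(\mathcal C)=\sup_{0\ne c\in\mathcal C}\frac{c_1^*}{c_{m+1}^*},\qquad \Gamma_m(\mathcal C)=2h_m(\mathcal C)+2 .$$
A decoder exists if and only if $\Delta/\delta\ge\Gamma_{2\tau+\sigma}(\mathcal C)$ [1]. The basic problem of the theory is therefore to determine
$$\Gamma_m(n,r)=\inf\{\Gamma_m(\mathcal C):\ \dim\mathcal C=k=n-r\},\qquad 1\le m\le r<n .$$
For $m>r$ it is infinite.

Logarithms are natural and $|x|$ is the Euclidean norm. In estimates, $C$ and $c$ denote positive absolute constants that may change from line to line. The notations $C_\epsilon$ and $C_m$ indicate dependence on a parameter, and $\asymp$ means equality up to absolute constant factors.

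### 1.2 Previous results

*Constructions.* Roth [1,2] obtained $\Gamma_2=O(n/r)$ when $r$ is at least about $\sqrt n$, and $\Gamma_2=O(n/\sqrt r)$ with $r=\Theta(\log n)$. For multiple errors, Wei and Roth [3] obtained:

- $\Gamma_m=O(n/\sqrt r)$ with $r=\Theta(m^2\log n)$, from spherical codes;
- $\Gamma_m\le 2mn/r$ for suitable $r\ge m\sqrt n$, from disjunct matrices;
- $\Gamma_m\le2\ell mn/r$ with $r\le\ell m\,n^{1/(\ell+1)}$ for suitable $n$, also from disjunct matrices.

All of these need $m=O(\sqrt n)$. For fixed $r$, Li et al. obtained $\Gamma_2=O(n^{1+1/(r-1)})$, as reported in [6].

*Lower bounds.* In February 2026, Roth, Zhu, Yuan, Siegel and Jiang [4] noted that they knew of no general lower bound. Jiang et al. [5] then proved $\Gamma_1\ge2n/r$. Li et al. (see [6]) improved this to $2\lceil n/r\rceil$ and determined $\Gamma_2(n,2)$. Jiang, Liu, Huang and Hou [6] proved $\Gamma_2\ge c\,n^{1+1/(r-1)}/r$, which settles the exponent for fixed $r$.

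To our knowledge, no known lower bound grows with $m$, and none exceeds $O(n/r)$ when $r\ge\log n$.

### 1.3 New results

**Theorem 1 (square-root law).** *For all $1\le m\le r<n$,*
$$\Gamma_m(n,r)\ \ge\ 2+\frac{\sqrt{mnk}}{2r}.$$
*If $0<\epsilon<1$ and $m\le(1-\epsilon)\,r\,(r/n)^\epsilon$, then*
$$\Gamma_m(n,r)\ \le\ C_\epsilon\Big(1+\frac{\sqrt{mnk}}{r}\Big).$$

In this range, at rates of at least $1/2$, the optimal ratio has order $\sqrt m\,n/r$, with no logarithmic factor.

When $r$ is smaller than every power of $n$, a further factor appears. Put
$$\Lambda(x,y)=\min\Big\{\frac{\log x}{\log y},\ \sqrt{\log x}\Big\}.$$

**Theorem 2 (a fixed number of errors).** *For all $2\le r<n$,*
$$\Gamma_2(n,r)\asymp\begin{cases}n^{1+1/(r-1)}/\sqrt r,& r\le\log n,\\[2pt] (n/r)\,\Lambda(n,r),& r\ge\log n.\end{cases}$$
*For every $m\ge2$ and $\max\{m,\log n\}\le r<n$,*
$$c\,\frac nr\,\Lambda(n,r)\le\Gamma_m(n,r)\le C_m\,\frac nr\,\Lambda(n,r).$$

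This settles single-error correction up to absolute constants. It shows that Roth's spherical codes have optimal order, and that the tradeoff changes form at $r=e^{\sqrt{\log n}}$.

**Theorem 3 (constructions and decoding).**

*(a) If $m\max\{2,\log(n/m)\}\le r<n$, then*
$$\Gamma_m(n,r)\le C\sqrt m\,\frac nr\,\Lambda\Big(\frac nm,\frac rm\Big)\le C'\,\frac nr\sqrt{m\log\frac{2n}r}.$$

*(b) Let $m<r<n$ and $D=\log(n/m)/\log(r/m)$. Suppose $r\ge C_0D^2m$, where $C_0$ is a sufficiently large absolute constant. Then there is a 0–1 parity-check matrix with at most $r$ rows whose code has $\Gamma_m\le CD\sqrt m\,n/r$. One linear program gives an $(m,0)$-decoder with $\Delta/\delta\le CD\sqrt m\,n/r$.*

*(c) For every $\alpha\in(0,1)$ there is $\gamma>0$ such that the following holds for all large $n$ and all $m\le\gamma n$. One can construct, in deterministic polynomial time, a code of rate at least $1-\alpha$ that has a polynomial-time $(m,0)$-decoder with $\Delta/\delta\le C_\alpha\sqrt m$.*

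By Theorem 1, the ratio in (c) has optimal order. Section 6 states the parameter ranges that we do not settle.

## 2. Preliminaries

Let $\mathcal C=\ker H$, where $H$ is an $r\times n$ matrix of rank $r$ with columns $v_1,\dots,v_n$. Let $Z=H[-1,1]^n$. Its support function is $x\mapsto\sum_j|\langle x,v_j\rangle|$. As in [3],
$$e\text{ is $m$-sparse and }He\in tZ\quad\Longrightarrow\quad\|e\|_\infty\le t\,\Gamma_m(\mathcal C)/2. \tag{1}$$
Indeed, if $He=H\xi$ with $\|\xi\|_\infty\le t$, then the codeword $c=e-\xi$ has $c^*_{m+1}\le t$. Hence $\|e\|_\infty\le th_m(\mathcal C)+t$.

In proving lower bounds we may assume $\Gamma_m(\mathcal C)<\infty$, so all $v_j\ne0$. Multiplying $H$ on the left by an invertible matrix, we may also assume that it is in *Lewis position* [7]:
$$v_j=\omega_ju_j,\qquad |u_j|=1,\qquad\omega_j>0,\qquad\sum_j\omega_ju_ju_j^{\top}=I. \tag{2}$$
To see this, minimize $\sum_j|Av_j|-\log|\det A|$ over invertible $A$. The minimum exists because the first term is a norm on matrices. Differentiating along $(I+tM)A$ for every matrix $M$ gives (2) for the vectors $Av_j$.

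From (2) we get $\sum_j\omega_j=r$, $\omega_j\le1$, and
$$|x|\le\sum_j|\langle x,v_j\rangle|\le\sqrt r\,|x|. \tag{3}$$

For upper bounds, say that a matrix has *height at most $K$* if every vector $c$ in its kernel satisfies $c_1^*\le Kc^*_{m+1}$. Such a matrix with at most $r$ rows gives $\Gamma_m(n,r)\le2K+2$, by passing to a subcode if necessary.

## 3. The lower bound in Theorem 1

The next lemma combines the greedy step of Maurey–Jones sparse approximation with a step that changes all coefficients slightly. It is related in spirit to Kashin representations [8].

**Lemma 4.** *Let finitely many vectors $f_j$ and weights $\omega_j>0$ satisfy $\sum_j\omega_jf_jf_j^\top=I$ and $|f_j|^2\le2$. Then every $y$ can be written as $y=\sum_ja_j\omega_jf_j$, with $|a_j|\le4|y|/\sqrt m$ for all but at most $m-1$ indices $j$.*

*Proof.* Assume $|y|=1$. Over index sets $S$, numbers $t\ge0$, and vectors $a$ with $|a_j|\le t$ for $j\notin S$, minimize
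$$\Psi=|x|^{2/3}+\frac{\sqrt m}{4}\,t+\frac{|S|}{m},\qquad\text{where } x=y-\sum_ja_j\omega_jf_j .$$
The minimum is attained. For fixed $S$, optimizing the coefficients in $S$ is an orthogonal projection, and the other variables can be confined to a compact set.

Suppose a minimizer has $x\ne0$. Put
$$\theta=x/|x|,\qquad p=\sum_j\omega_j|\langle\theta,f_j\rangle|,\qquad q=\max_j|\langle\theta,f_j\rangle|.$$
Then $pq\ge\sum_j\omega_j\langle\theta,f_j\rangle^2=1$.

First increase $t$ by a small $s>0$, and add $s\operatorname{sgn}\langle\theta,f_j\rangle$ to every $a_j$. This decreases $|x|$ by $sp+O(s^2)$. Minimality gives
$$\tfrac23|x|^{-1/3}p\le\sqrt m/4 .$$
Alternatively, put an index attaining $q$ into $S$ and optimize its coefficient. This multiplies $|x|^2$ by at most $1-q^2/2$, and so multiplies $|x|^{2/3}$ by at most $1-q^2/6$. Minimality gives
$$|x|^{2/3}q^2/6\le1/m .$$
Multiplying the square of the first inequality by the second yields $\frac2{27}(pq)^2\le\frac1{16}$. This contradicts $pq\ge1$.

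So every minimizer has $x=0$. The choice $a=0$, $t=0$, $S=\varnothing$ has $\Psi=1$ and $x\neq0$, so the minimum is less than $1$. At a minimizer, therefore, $|S|<m$ and $t<4/\sqrt m$. ∎

Now assume (2), and choose $i$ with $\omega_i$ smallest. Then $\omega_i\le r/n<1$. Put
$$M=I-\omega_iu_iu_i^\top,\qquad f_j=M^{-1/2}u_j .$$
Then $\sum_{j\ne i}\omega_jf_jf_j^\top=I$, and
$$|f_j|^2=1+\frac{\omega_i\langle u_i,u_j\rangle^2}{1-\omega_i}.$$
For $j\ne i$, evaluating the quadratic form (2) at $u_j$ gives $\omega_i\langle u_i,u_j\rangle^2\le1-\omega_j\le1-\omega_i$. Thus $|f_j|^2\le2$. Also
$$|\omega_if_i|=\frac{\omega_i}{\sqrt{1-\omega_i}}\le\frac r{\sqrt{nk}} .$$

Apply Lemma 4 to the family $(f_j)_{j\ne i}$ and to $y=\omega_if_i$. The vector with $c_i=-1$ and $c_j=a_j$ for $j\neq i$ is a codeword. At most $m$ of its entries exceed $4r/\sqrt{mnk}$ in magnitude. Hence $h_m(\mathcal C)\ge\sqrt{mnk}/(4r)$, as required. ∎

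## 4. Constructions

### 4.1 Two layers of checks

We use two layers of parity checks. A layer of short checks bounds the sum of the magnitudes of the outliers. A layer of longer checks then bounds each outlier separately. Balancing the two produces the factor $\sqrt m$.

The expander estimate below follows Berinde, Gilbert, Indyk, Karloff and Strauss [9]. Stacking a sparse-recovery matrix on an incoherent matrix was used in sketching by Nelson, Nguyen and Woodruff [10].

Let $B$ and $P$ be 0–1 matrices with $n$ columns and with row weights at most $\rho_B$ and $\rho_P$. Assume:

**(B)** Each column of $B$ has $d$ ones, and every set $T$ of at most $2m$ columns meets at least $\frac{11}{12}d|T|$ rows.

**(P)** Each column of $P$ has $a$ ones, and two distinct columns share at most $s$ rows.

**Lemma 5.** *Put $K=\rho_P+4sm\rho_B/a$. The matrix obtained by stacking $B$ and $P$ has height at most $K$. One linear program gives an $(m,0)$-decoder for its kernel with $\Delta=4K\delta$.*

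*Proof.* We first show that if $\|z_{S^c}\|_1\le\|z_S\|_1$ for some $S$ with $|S|\le m$, then
$$\|z\|_\infty\le\|Pz\|_\infty+\frac{4sm}a\|Bz\|_\infty. \tag{4}$$
Order the coordinates so that $|z_1|\ge|z_2|\ge\cdots$. We may take $S=\{1,\dots,m\}$. At most $dm$ rows of $B$ meet $S$. In each of them, call every one except the leftmost a *collision*. Let $g_j$ be the number of collisions in column $j$. The triangle inequality in these rows gives
$$dm\|Bz\|_\infty\ge\sum_{j\le m}(d-2g_j)|z_j|-\sum_{j>m}g_j|z_j| .$$

By (B), $\sum_{j\le t}g_j\le dt/12$ for all $t\le m$. Summation by parts gives $\sum_{j\le m}g_j|z_j|\le\frac d{12}\|z_S\|_1$.

Split the indices above $m$ into consecutive blocks of size $m$, the last possibly shorter. For each block $T$, applying (B) to $S\cup T$ gives $\sum_{j\in T}g_j\le dm/6$. Each $|z_j|$ in a block is at most the average magnitude in the preceding block, with $S$ counted as the initial block. Hence
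$$\sum_{j>m}g_j|z_j|\le\frac d6\|z\|_1\le\frac d3\|z_S\|_1 .$$

Together these give $dm\|Bz\|_\infty\ge\frac d2\|z_S\|_1$, so $\|z\|_1\le4m\|Bz\|_\infty$. Adding the $a$ rows of $P$ that meet column $i$ gives $a|z_i|\le a\|Pz\|_\infty+s\|z\|_1$. This proves (4).

*Height.* Let $Bc=0$ and $Pc=0$, and let $z$ keep the $m$ largest entries of $c$. Then $\|Bz\|_\infty\le\rho_Bc^*_{m+1}$ and $\|Pz\|_\infty\le\rho_Pc^*_{m+1}$. By (4), $c_1^*\le Kc^*_{m+1}$.

*Decoding.* Given $y=c+\xi+e$ with $e$ being $m$-sparse, let $\hat e$ minimize $\|\hat e\|_1$ subject to
$$\|B(y-\hat e)\|_\infty\le\rho_B\delta,\qquad\|P(y-\hat e)\|_\infty\le\rho_P\delta .$$
Since $e$ is feasible, $\|\hat e\|_1\le\|e\|_1$. So $z=\hat e-e$ satisfies the hypothesis of (4) with $S=\operatorname{supp}e$, and $\|\hat e-e\|_\infty\le2K\delta$. Return $\{j:|\hat e_j|>2K\delta\}$. This set lies in $\operatorname{supp}e$ and contains every $j$ with $|e_j|>4K\delta$. ∎

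### 4.2 Proof of Theorem 3(b) and (c)

Put $N=n/m$ and $Q=r/m$, so that $N=Q^D$ and $D>1$. In part (b) we have $Q\ge C_0D^2$.

**The matrix $B$.** Let $d=\lceil48D\rceil$ and $p=\lfloor r/(4d)\rfloor\ge r/(8d)$. For $C_0$ large, $66m/p\le528d/Q\le Q^{-1/2}$. Take $d$ groups of $p$ rows. In each column, place a single one in each group, uniformly and independently.

Fix $t\le2m$ columns and expose their $dt$ ones in turn. Each lands in an already occupied row with conditional probability at most $t/p$. Failure of (B) for these columns requires at least $j=\lceil dt/12\rceil$ such events. Its probability is therefore at most
$$\binom{dt}j(t/p)^j\le(33t/p)^{dt/12}.$$
The total failure probability is at most
$$\sum_{t=1}^{2m}\Big[\frac{en}t\Big(\frac{33t}p\Big)^{d/12}\Big]^t .$$
The bracket increases with $t$, so it is at most $\frac{eN}2Q^{-d/24}\le\frac e{2N}<\frac12$. The sum is less than $1$, so some choice satisfies (B).

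Now split each row into as few rows of weight at most $\lceil n/p\rceil$ as possible. This preserves (B) and leaves at most $2p$ rows in each group. The resulting $B$ has at most $r/2$ rows, and $\rho_B\le16dn/r$.

**The matrix $P$.** We use the Kautz–Singleton construction [11]. Put $a=\lceil D\sqrt m\rceil$ and $s=\lfloor2D\rfloor$. For $C_0$ large, $a\le\sqrt r/4$. Choose a prime $q\in[r/(4a),r/(2a)]$. Then $q\ge\sqrt r\ge a$ and $q^{s+1}\ge r^D\ge n$.

Choose $n$ distinct polynomials of degree at most $s$ over $\mathbb F_q$ that lie in $\lceil n/q\rceil$ cosets of the space of constants. These index the columns. The rows are indexed by pairs $(x,y)$, with $x$ in a fixed $a$-subset of $\mathbb F_q$ and $y\in\mathbb F_q$. The entry in row $(x,y)$ and column $f$ is one exactly when $f(x)=y$.

Property (P) holds, and there are $aq\le r/2$ rows. Each row meets each coset at most once, so $\rho_P\le\lceil n/q\rceil\le8an/r$.

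Lemma 5 now applies with
$$K\le\Big(8a+\frac{64\,smd}a\Big)\frac nr\le CD\sqrt m\,\frac nr .$$
This proves (b).

For (c), put $r=\lfloor\alpha n\rfloor$. We use the lossless expanders of Capalbo, Reingold, Vadhan and Wigderson [12]. For every $\alpha>0$ there are constants $d$ and $\gamma_0>0$ with the following property. For large $n$, one can construct in deterministic polynomial time a bipartite graph with $n$ left vertices of degree $d$ and at most $r/4$ right vertices, in which every set $T$ of at most $\gamma_0n$ left vertices has at least $\frac{11}{12}d|T|$ neighbours. Lengths other than powers of two are obtained by deleting left vertices.

Split the rows of its adjacency matrix into rows of weight at most $\lceil4dn/r\rceil$. For $2m\le\gamma_0n$, this gives a matrix $B$ satisfying (B) with at most $r/2$ rows.

Build $P$ as above with $a=\lceil\sqrt m\rceil$ and $s=1$. If $m\le\gamma n$ and $\gamma$ is small enough, then $q\ge r/(4a)\ge\sqrt n\ge a$, as that construction requires. Lemma 5 gives $K\le C_\alpha\sqrt m$. ∎

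### 4.3 Dense codes and Theorem 3(a)

The next lemma is a standard Gaussian argument.

**Lemma 6.** *Let $m\le r\le n$, $m<n$ and $\nu=r-m+1$. Some $r\times n$ matrix has height at most*
$$\frac{60\,n}{\sqrt\nu}\binom{2n}{m-1}^{1/\nu}.$$

*Proof.* Take an $r\times2n$ matrix of independent standard Gaussians. Its expected operator norm is at most $\sqrt r+\sqrt{2n}\le3\sqrt n$ [13]. So its norm is at most $9\sqrt n$ with probability at least $2/3$.

The squared distance from a column to the span of $m-1$ other given columns has law $\chi^2_\nu$. For $\kappa<1$, Chernoff's bound gives $\Pr(\chi_\nu^2\le\kappa^2\nu)\le(\sqrt e\,\kappa)^\nu$. Take $\kappa=e^{-1/2}\big(4\binom{2n}{m-1}\big)^{-1/\nu}$.

Call a column *bad* if it is within $\kappa\sqrt\nu$ of the span of some $m-1$ others. Each column is bad with probability at most $1/4$. So with probability at least $1/2$, at most $n$ columns are bad. Hence there is an $r\times n$ matrix $H$ with norm at most $9\sqrt n$ and no bad column.

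Let $Hc=0$, and let $S$ index the $m$ largest entries of $c$. Then
$$\kappa\sqrt\nu\,c_1^*\le|Hc_S|=|Hc_{S^c}|\le9n\,c^*_{m+1}.$$
Since $36\sqrt e<60$, the lemma follows. ∎

To prove Theorem 3(a), put $r_0=\lceil m\max\{2,\log N\}\rceil\le r$. Split the coordinates into $\lfloor r/r_0\rfloor$ nearly equal blocks. Each has length between $r_0$ and $4nr_0/r$.

Apply Lemma 6 with $r_0$ rows to each block. Here $\nu\ge r_0/2$, and the binomial factor is at most $(2eN)^{2m/r_0}\le2e^3$. A block-diagonal matrix has height at most $K$ if all its blocks do. Therefore
$$\Gamma_m(n,r)\le C\,\frac nr\sqrt{r_0}\le C'\,\frac nr\sqrt{m\log N}. \tag{5}$$

We also have $\Gamma_m(n,r)\le CD\sqrt m\,n/r$. If $r\ge C_0D^2m$, this is part (b). Otherwise $r_0\le r<C_0D^2m$, and it follows from the first inequality in (5). This proves the first inequality of (a).

For the second, note that $\Lambda(N,Q)\le2$ if $Q\ge\sqrt N$. If $Q<\sqrt N$, then $\log N\le2\log(n/r)$. ∎

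### 4.4 The upper bound in Theorem 1

Assume $m\le(1-\epsilon)r(r/n)^\epsilon$. We first show that
$$\Gamma_m(n,r)\le C_\epsilon\sqrt m\,n/r. \tag{6}$$
The hypothesis gives $Q>1$ and $Q\ge(N/Q)^\epsilon$, so $D\le1+1/\epsilon$. If $Q\ge C_0(1+1/\epsilon)^2$, use Theorem 3(b). Otherwise $Q$ and $N=Q^D$ are bounded in terms of $\epsilon$. Since $\nu\ge\epsilon r$ and $\binom{2n}{m-1}\le4^n$, Lemma 6 then gives height $O_\epsilon(\sqrt n)=O_\epsilon(\sqrt m)$.

This proves (6), and with it the theorem when $k\ge\epsilon n/4$.

If $k<\epsilon n/4$, we use repetition. Put
$$t=\Big\lfloor\frac{\epsilon n}{4k}\Big\rfloor,\qquad x=\frac nt,\qquad n_1=\lfloor x\rfloor,\qquad r_1=n_1-k,\qquad m_1=\Big\lfloor\frac mt\Big\rfloor .$$
Then $4k/\epsilon\le x\le8k/\epsilon$, $r_1\ge(1-\epsilon/2)x\ge n_1/2$, and $m_1\le(1-\epsilon)x$. It follows that $m_1\le(1-\epsilon/4)r_1(r_1/n_1)^{\epsilon/4}$.

By (6), some code of length $n_1$ and dimension $k$ has $h_{m_1}\le C_\epsilon(1+\sqrt{m_1})$. This also holds if $m_1=0$, since $h_0=1$. Repeat each coordinate $t$ times and pad with zeros to length $n$. The value of $h_m$ for the new code equals $h_{m_1}$ for the old one. Finally, $m_1\le8mk/(\epsilon n)$ and $\sqrt{mk/n}\le\sqrt{mnk}/r$. ∎

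### 4.5 The upper bounds in Theorem 2

Lemma 6 with $m=2$ gives $\Gamma_2(n,r)\le Cn^{1+1/(r-1)}/\sqrt r$.

Now let $r\ge\max\{m,\log n\}$. If $r\ge2m\log n$, use Theorem 3(a) together with $\Lambda(n/m,r/m)\le C_m\Lambda(n,r)$.

If $r<2m\log n$, use Lemma 6. Since $\nu\ge r/m\ge(\log n)/m$, it gives $\Gamma_m(n,r)\le C_mn/\sqrt r$. In this range $\sqrt r\le C_m\Lambda(n,r)$, which gives the claim. ∎

## 5. The lower bounds in Theorem 2

The main step is the following statement about any parity-check matrix.

**Proposition 7.** *Let $n$ exceed a suitable absolute constant, let $2\le r<n$, and put $L=\log n$. With the notation of Section 2, there are $i\ne j$ such that*
$$v_i-v_j\in C\,\frac rn\cdot\frac{\sqrt L+\log r}{L}\,Z .$$

To prove it, we send a random column through a suitably chosen Gaussian channel and resample it from the posterior. The difference of the two columns is then also a difference of two standard Gaussian vectors. The following lemma controls such differences.

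### 5.1 Differences of Gaussian vectors

**Lemma 8.** *Let $\ell\ge1$ and $1\le b\le e^\ell$. Let $\mu$ be a measure on $\{w\in\mathbb R^r:|w|\le b\}$ such that*
$$\int ww^\top d\mu=I,\qquad\mu\{w:|\langle\theta,w\rangle|\ge t\}\le e^{\ell-t^2/8}\quad\text{for all }|\theta|=1,\ t\ge0 .$$
*Put $\|x\|_\mu=\int|\langle x,w\rangle|\,d\mu(w)$. Then there is a set $\Omega\subseteq\mathbb R^r$ of standard Gaussian measure at least $0.9$ such that, whenever $g,g'\in\Omega$ and $|g-g'|\le b$,*
$$|\langle x,g-g'\rangle|\le C(b+\ell)\|x\|_\mu\qquad\text{for all }x .$$

*Proof.* The total mass of $\mu$ is at most $e^\ell$, so $r=\int|w|^2d\mu\le e^{3\ell}$. The first hypothesis gives
$$x=\int\langle x,w\rangle w\,d\mu,\qquad|x|\le b\|x\|_\mu,\qquad\Big|\int f(w)\,w\,d\mu\Big|\le\|f\|_{L^2(\mu)}. \tag{7}$$
The second gives, for every $z$,
$$\mu\{w:|\langle z,w\rangle|>20\sqrt\ell\,|z|\}\le e^{-49\ell}. \tag{8}$$
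Put $\eta=\ell^2/b^2$, and let $G$ be a standard Gaussian vector.

*Step 1: an expansion with bounded coefficients and a small remainder.* We cancel low-order terms of a Gaussian kernel, a device familiar from proofs of Grothendieck's inequality. By solving a Vandermonde system, fix $\alpha_1,\dots,\alpha_5$ with
$$\sum_j\alpha_jj=1,\qquad\sum_j\alpha_jj^p=0\quad(p=3,5,7,9).$$
Define
$$\phi_w(g)=b\sum_{j=1}^5\alpha_j\,e^{j^2|w|^2/(2b^2)}\sin\frac{j\langle g,w\rangle}b,\qquad\psi_w(g)=\langle g,w\rangle-\phi_w(g),$$
and put $R(g)=\int\psi_w(g)\,w\,d\mu$. Then
$$g=\int\phi_w(g)\,w\,d\mu+R(g),\qquad|\phi_w(g)|\le Cb. \tag{9}$$
We have $R(0)=0$ and $|\psi_w(g)-\psi_w(g')|\le C|\langle g-g',w\rangle|$. By (7), $R$ is $C_1$-Lipschitz for an absolute constant $C_1$.

For any vectors $u,v$,
$$\mathbb E\big[\sin\langle G,u\rangle\sin\langle G,v\rangle\big]=e^{-(|u|^2+|v|^2)/2}\sinh\langle u,v\rangle,$$
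$$\mathbb E\big[\langle G,v\rangle\sin\langle G,u\rangle\big]=e^{-|u|^2/2}\langle u,v\rangle .$$
Write $\zeta=\langle w,w'\rangle/b^2\in[-1,1]$. These identities and the choice of the $\alpha_j$ give
$$\mathcal K(w,w'):=\mathbb E\big[\psi_w(G)\psi_{w'}(G)\big]=b^2\Big(\sum_{i,j}\alpha_i\alpha_j\sinh(ij\zeta)-\zeta\Big)=O(b^2|\zeta|^{11}).$$

Fix $w$. Then $\int b^2\zeta^2\,d\mu(w')\le1$. By (8), $|\zeta|\le20\sqrt\ell/b$ outside a set of $w'$ of measure at most $e^{-49\ell}$. Using $|\zeta|^{11}\le\zeta^2\zeta^8$, we get
$$\int|\mathcal K(w,w')|\,d\mu(w')\le C\ell^4b^{-8}+Cb^2e^{-49\ell}\le C\eta^2b^{-4}.$$
Since $\mathcal K$ is symmetric, the inequality $2|st|\le s^2+t^2$ now gives
$$\mathbb E\langle z,R(G)\rangle^2=\iint\langle z,w\rangle\langle z,w'\rangle\,\mathcal K(w,w')\,d\mu\,d\mu\le C\eta^2b^{-4}|z|^2. \tag{10}$$

*Step 2: the remainder tested against one vector.* Put $T=200C_1\ell$, and define the nonnegative quadratic form
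$$F_g(y)=\int\langle y,w\rangle^2\,\big(|\langle R(g),w\rangle|-T\big)_+\,d\mu(w).$$
We claim that, for an absolute constant $C_2$ and each fixed $y$ with $|y|\le b$,
$$\Pr\big(F_G(y)>C_2b\eta\big)\le e^{-50\ell}. \tag{11}$$
By (10), $\mathbb E|\langle R(G),w\rangle|\le C\eta/b$ whenever $|w|\le b$. By Markov's inequality, for a suitable $C$ the closed set
$$E_y=\Big\{g_0:\int\langle y,w\rangle^2|\langle R(g_0),w\rangle|\,d\mu\le Cb\eta\Big\}$$
has Gaussian measure at least $1/2$. The Gaussian isoperimetric inequality [14] gives $\Pr(\operatorname{dist}(G,E_y)>t)\le e^{-t^2/2}$.

So with probability at least $1-e^{-50\ell}$, there is $g_0\in E_y$ with $|G-g_0|\le10\sqrt\ell$. Then $z=R(G)-R(g_0)$ satisfies $|z|\le10C_1\sqrt\ell$, and hence $20\sqrt\ell\,|z|\le T$. Moreover,
$$\big(|\langle R(G),w\rangle|-T\big)_+\le|\langle R(g_0),w\rangle|+\big(|\langle z,w\rangle|-T\big)_+ .$$
By (8), $F_G(y)\le Cb\eta+b^5|z|e^{-49\ell}\le C_2b\eta$. This proves (11).

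*Step 3: the remainder tested against all vectors.* Let $\mathcal B_g=\{y:|y|\le b,\ F_g(y)>C_2b\eta\}$. By (11), $\mathbb E\,\mu(\mathcal B_G)\le e^{-49\ell}$. By Markov's inequality, the set
$$\Omega=\{g:\ |g|\le5\sqrt r,\ \ \mu(\mathcal B_g)\le20e^{-49\ell}\}$$
has Gaussian measure at least $1-\frac1{25}-\frac1{20}>0.9$.

Let $g\in\Omega$ and $\|x\|_\mu\le1$. For all $|y|\le b$ we have $F_g(y)\le b^3|R(g)|\le Ce^{5\ell}$ and $|\langle x,y\rangle|\le b^2$. Since $\sqrt{F_g}$ is a seminorm, (7) gives
$$\sqrt{F_g(x)}\le\int|\langle x,y\rangle|\sqrt{F_g(y)}\,d\mu(y)\le\sqrt{C_2b\eta}+Cb^2e^{5\ell/2-49\ell}\le C\sqrt{b\eta}. \tag{12}$$
The last step uses $b\eta\ge e^{-\ell}$.

*Step 4: conclusion.* Let $\|x\|_\mu\le1$. Write $x=x'+x''$, where
$$x'=\int_{\{|\langle x,w\rangle|\le\eta\}}\langle x,w\rangle\,w\,d\mu .$$
By (7), $|x'|\le\sqrt\eta=\ell/b$. So if $|g-g'|\le b$, then
$$|\langle x',R(g)-R(g')\rangle|\le C_1\ell .$$
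For $g\in\Omega$, (12) gives
$$|\langle x'',R(g)\rangle|\le\int_{\{|\langle x,w\rangle|>\eta\}}|\langle x,w\rangle|\,|\langle R(g),w\rangle|\,d\mu\le T+\frac{F_g(x)}\eta\le C(\ell+b).$$
The same holds for $g'\in\Omega$. Finally, (9) gives $|\langle x,g-R(g)\rangle|\le Cb$, and likewise for $g'$. Adding these estimates proves the lemma. ∎

### 5.2 Proof of Proposition 7

The statement is invariant under invertible linear maps, so assume (2).

*Step 1: the channel.* Let $X$ be uniform on $\{1,\dots,n\}$, and let $G$ be an independent standard Gaussian vector. For an $r\times r$ matrix $A$, put $Y=Av_X+G$. Let $\mathcal I(A)$ be the mutual information between $X$ and $Y$.

Given $Y$, draw $X'$ from the posterior law of $X$, conditionally independently of $X$. Then $(X,X',Y)$ and $(X',X,Y)$ have the same law. In particular, $X'$ is uniform and $G'=Y-Av_{X'}$ is standard Gaussian. Put
$$W_A=A(v_X-v_{X'})=G'-G .$$
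We need three facts about $W_A$.

First, Cauchy–Schwarz gives $\mathbb Ee^{\langle z,W_A\rangle}\le e^{2|z|^2}$. Hence, for unit vectors $\theta$,
$$\Pr(|\langle\theta,W_A\rangle|\ge t)\le2e^{-t^2/8}. \tag{13}$$

Second, let $p_i$ be the density of $Av_i+G$. For $i\ne j$,
$$\Pr(X=i,X'=j)=\frac1n\int\frac{p_ip_j}{\sum_lp_l}\le\frac1n\int\sqrt{p_ip_j}=\frac1ne^{-|A(v_i-v_j)|^2/8}.$$
Put $b=8\sqrt L$. Summing over pairs, and using that $te^{-t/8}$ decreases for $t\ge8$, gives
$$\Pr(|W_A|>b)\le n^{-7},\qquad\mathbb E\big[|W_A|^2\,\mathbf 1_{\{|W_A|>b\}}\big]\le b^2n^{-7}. \tag{14}$$

Third, we have the following form of the I-MMSE identity [15]. For every matrix $M$,
$$\frac d{dt}\,\mathcal I\big((I+tM)A\big)\Big|_{t=0}=\tfrac12\,\mathbb E\langle W_A,MW_A\rangle. \tag{15}$$
To check it, differentiate
$$\mathcal I(A)=-\mathbb E\log\Big(\frac1n\sum_j\exp\big(-\tfrac12|A(v_X-v_j)|^2-\langle G,A(v_X-v_j)\rangle\big)\Big).$$
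The derivative is $\mathbb E\langle W_A+G,MW_A\rangle=\mathbb E\langle G',MW_A\rangle$. Exchanging $X$ and $X'$ shows that this also equals $-\mathbb E\langle G,MW_A\rangle$. Averaging the two expressions gives (15).

*Step 2: choosing the channel.* Put $\lambda=L/(2r)$ and $s_0=n^{-2}$. Let $A$ minimize
$$2\int_{s_0}^1\mathcal I(sA)\,\frac{ds}s+\frac{\operatorname{tr}(AA^\top)}{2n^3}-\lambda\log|\det A|$$
over invertible matrices. The minimum exists. The first term is continuous and nonnegative, and the rest tends to infinity if any singular value of $A$ tends to $0$ or to $\infty$.

By (15), stationarity means
$$\int_{s_0}^1\mathbb E\big[W_{sA}W_{sA}^\top\big]\frac{ds}s+n^{-3}AA^\top=\lambda I. \tag{16}$$
In particular $\|A\|^2\le\lambda n^3\le n^4$. Since $|v_j|\le1$, we have $\mathcal I(s_0A)\le\frac12\mathbb E|s_0Av_X|^2\le\frac12$.

By (15) with $M=I$, the trace of the integral in (16) equals $2(\mathcal I(A)-\mathcal I(s_0A))$. This trace is at most $\lambda r=L/2$, so $\mathcal I(A)\le L/4+1/2$. For the channel $A$ and large $n$, Fano's inequality gives
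$$\Pr(X\ne X')\ge1-\frac{\mathcal I(A)+\log2}L\ge\frac12. \tag{17}$$

*Step 3: the measure.* Define
$$\mu_1(E)=\frac1\lambda\int_{s_0}^1\Pr\big(W_{sA}\in E,\ |W_{sA}|\le b\big)\frac{ds}s,\qquad\Sigma=I-\int ww^\top d\mu_1 .$$
Note that $\lambda^{-1}\int_{s_0}^1ds/s=4r$. By (14) and (16),
$$\Sigma=\Sigma'+\frac{AA^\top}{\lambda n^3},\qquad\text{where }\Sigma'\succeq0\text{ and }\operatorname{tr}\Sigma'\le4rb^2n^{-7}.$$
So $0\preceq\Sigma\preceq I$. Form $\mu$ by adding to $\mu_1$ a unit point mass at each of the $r$ columns of $\Sigma^{1/2}$. These columns have norm at most $1$.

Then $\int ww^\top d\mu=I$. By (13), $\mu\{|\langle\theta,w\rangle|\ge t\}\le10re^{-t^2/8}$ for all unit $\theta$ and $t\ge0$. So Lemma 8 applies with $\ell=\log(10rb)$, and
$$b+\ell\le C(\sqrt L+\log r).$$

Let $\varphi(x)=\sum_j|\langle x,Av_j\rangle|$ be the support function of $AZ$. Since $X$ and $X'$ are uniform, $\mathbb E|\langle x,W_{sA}\rangle|\le2s\varphi(x)/n$. Hence $\mu_1$ contributes at most $2\varphi(x)/(\lambda n)$ to $\|x\|_\mu$. The point masses contribute at most
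$$\sqrt{r\langle\Sigma x,x\rangle}\le2rb\,n^{-7/2}|x|+\sqrt{\frac r{\lambda n^3}}\,|A^\top x|\le\frac12\|x\|_\mu+\frac{\varphi(x)}{\lambda n}.$$
The last step holds for large $n$. It uses $|x|\le b\|x\|_\mu$, the bound $|A^\top x|\le\varphi(x)$ from (3), and $\lambda r\le n$. Therefore
$$\|x\|_\mu\le\frac{6\varphi(x)}{\lambda n}=\frac{12r}{nL}\,\varphi(x). \tag{18}$$

*Step 4: the close pair.* Let $\Omega$ be the set given by Lemma 8, and run the channel $A$. By (14) and (17), with probability at least $\frac12-0.2-n^{-7}>0$ we have simultaneously
$$X\ne X',\qquad G\in\Omega,\qquad G'\in\Omega,\qquad|G'-G|\le b .$$
Fix such an outcome, with $X=i$ and $X'=j$. Lemma 8 and (18) give
$$|\langle x,A(v_i-v_j)\rangle|\le C\,\frac rn\cdot\frac{\sqrt L+\log r}L\,\varphi(x)\qquad\text{for all }x .$$
Since $\varphi$ is the support function of $AZ$ and $A$ is invertible, the proposition follows. ∎

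### 5.3 Completion of the proof of Theorem 2

Proposition 7 and (1) give, for all $2\le m\le r<n$,
$$\Gamma_m(n,r)\ge\Gamma_2(n,r)\ge c\,\frac nr\,\Lambda(n,r). \tag{19}$$
Bounded values of $n$ are covered by reducing $c$.

It remains to treat $m=2$ and $r\le\log n$. If $e^r\le n\le20^r$, then $\Lambda(n,r)\ge\sqrt r$ and $n^{1/(r-1)}\le400$, so (19) suffices.

Let $n>20^r$. As in [6], we use a packing argument. Packing copies of $Z$ in Lewis position gains a factor $\sqrt r$ over that paper's bound. The volume formula for zonotopes, Hadamard's inequality and the Cauchy–Binet formula give Ball's bound [16]:
$$\operatorname{vol}Z=2^r\sum_{|J|=r}|\det(u_j)_{j\in J}|\prod_{j\in J}\omega_j\ \ge\ 2^r\sum_{|J|=r}\big(\det(u_j)_{j\in J}\big)^2\prod_{j\in J}\omega_j=2^r .$$

Put $\gamma=n/(\sqrt r\,\Gamma_2(\mathcal C))$. At least $n/2$ indices satisfy $\omega_j\le2r/n$. For these indices, consider the points $su_j$ with $s\in[1,2]\cap(1+\gamma\mathbb Z)$. There are at least $\frac n2\max\{1,1/\gamma\}$ of them.

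In the norm whose unit ball is $Z$, any two of these points are at distance at least $\gamma/\sqrt r$. For equal indices this follows from (3). For distinct indices it follows from (1), because the difference equals $He$ for a 2-sparse $e$ with $\|e\|_\infty\ge n/(2r)$.

So the translates of $\frac\gamma{2\sqrt r}Z$ by these points have disjoint interiors. By (3), they lie in the Euclidean ball of radius $2+\gamma/2$. The unit ball has volume at most $(5/\sqrt r)^r$. Comparing volumes gives
$$\frac n2\max\{1,1/\gamma\}\,\gamma^r\le(10+2.5\gamma)^r .$$
If $\gamma\ge1$, this gives $n\le2\cdot12.5^r\le20^r$, a contradiction. So $\gamma<1$ and $n\gamma^{r-1}\le20^r$. Thus $\gamma\le400\,n^{-1/(r-1)}$, which means
$$\Gamma_2(\mathcal C)\ge\frac{n^{1+1/(r-1)}}{400\sqrt r}.$$
This completes the proof of Theorem 2. ∎

## 6. What remains open

We have not determined the order of $\Gamma_m(n,r)$ in two ranges.

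1. The budget $m$ is unbounded and the hypothesis of Theorem 1 fails for every fixed $\epsilon$. If $r\ge m\max\{2,\log(n/m)\}$, our bounds there differ by a factor of at most $O(\sqrt{\log(2n/r)})$. For smaller $r$ the gap can be larger.
2. The budget $m\ge3$ is fixed and $r=o(\log n)$.

The codes of Theorem 3(c) are explicit. Our constructions for rates tending to $1$ use a random choice.
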